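\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cP{\mathcal P}
\newcommand\cD{\mathcal D}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand\theequation{\thesection.\arabic{equation}}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title{Jacobi inversion for Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Let $X$ be a nonsingular complex Fano 3-fold whose intermediate Jacobian has
dimension $g>0$. We prove that the effective 1-cycles of anticanonical degree
$n$ sweep out a locus of dimension exactly $\min(n,g)$ in the intermediate
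Jacobian, for every positive multiple $n$ of the index. The result holds for
every such $X$, and the cycles may have any genus and any singularities.
So, although the spaces of curves on $X$ can be far larger than expected,
they have at most the expected dimension modulo rational equivalence.

The upper bound comes from a form of Abel's theorem for curves with fixed
intersection with a very general surface. On an arbitrary nonsingular 3-fold
in projective space, the same method shows that curves of degree $d$ sweep
out at most $2d$ dimensions. This bound is also sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The effective divisors of degree $n$ on a nonsingular projective curve of
genus $g$ sweep out a subvariety of the Jacobian of dimension $\min(n,g)$.
The case $n=g$ is Jacobi's inversion theorem. Griffiths \cite{GrTM} raised
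the inversion problem for cycles of higher codimension and intermediate
Jacobians.

The analogy is closest for curves on a nonsingular complex Fano 3-fold $X$.
The intermediate Jacobian $J(X)$ is then an abelian variety of dimension
$$g=h^{1,2}(X).$$
By a theorem of Bloch and Srinivas \cite{BS}, the Abel-Jacobi map identifies
$J(X)$ with the group of homologically trivial 1-cycles modulo rational
equivalence. Hence, curves of sufficiently large degree fill $J(X)$. The
quantitative part of the problem remains: how large must the degree be, and
how much of $J(X)$ is covered in lower degrees?

We measure degrees against $-K_X$. Let $W_n$ be the Abel-Jacobi image of the
effective 1-cycles of degree $n$. Our main result, Theorem \ref{main}, is the
formula
\begin{equation}\label{formula}
\dim W_n=\min(n,g)
\end{equation}
for every Fano 3-fold with $g>0$ and every positive multiple $n$ of the
index. For example, on any nonsingular quartic 3-fold, the curves of degree
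30 fill the intermediate Jacobian and no family of lower degree does.

For divisors on a curve, the inequality $\dim W_n\le n$ is trivial, since
the symmetric product has dimension $n$. For curves on a 3-fold, this
inequality is the heart of the matter. The number $n$ is only the
\emph{virtual} dimension of the space of curves. The actual dimension grows
quadratically in $n$, and there is no classification of the components. Nor
can we argue with tangent spaces alone: the infinitesimal Abel-Jacobi map of
a nonsingular curve of degree $n$ may have rank greater than $n$.

Instead, we intersect the curves with an anticanonical $K3$ surface
$D\subset X$. Two facts then combine:
\begin{enumerate}
\item[(i)] the points in which the curves of a family meet $D$ move in an
isotropic subvariety, so depend upon at most $n$ parameters,
\item[(ii)] if $D$ is very general, the Abel-Jacobi map is constant on every
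connected family along which these points are fixed.
\end{enumerate}
The first is the residue theorem. The second is a form of Abel's theorem. A
loop of curves with fixed boundary traces a 3-cycle in $X\setminus D$ on
which the logarithmic volume form has period zero. By moving $D$, we show
that such a cycle is homologous to zero in $X$. The argument occupies
Sections \ref{abel} and \ref{periods}.

The Fano condition is not essential to the method. If $L$ is very ample on a
nonsingular projective 3-fold $X$ and $K_X\otimes L$ is globally generated,
the curves of class $\beta$ sweep out at most $\int_\beta c_1(L)$ dimensions
in $J(X)$, see Theorem \ref{general}. We deduce a bound which is independent
of the 3-fold. On \emph{any} nonsingular 3-fold in projective space, the
curves of degree $d$ sweep out at most $2d$ dimensions, and $2d$ is attained
for every $d$.

The lower bound in \eqref{formula} is proven in Section \ref{inversion} by
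taking sums of curves of minimal degree. Section \ref{examples} contains
examples which show the role of the hypotheses.

\subsection*{Past work and future directions}
Abel-Jacobi maps of Fano 3-folds have been studied family by family since the
work of Clemens and Griffiths \cite{CG} and Tyurin \cite{Tyurin}. See
\cite{Beauville,BM,HRS,IM,LT,Welters} and the survey \cite{CZ}. These results
concern curves of small degree or of special type. They contain many cases of
the lower bound in \eqref{formula}. We know of no earlier form of the upper
bound valid for all curves.

The isotropy statement (i) is a case of the Lagrangian property of restriction
to an anticanonical divisor, due to Tyurin for bundles and to Thomas
\cite{Thomas} for curves. It is used in \cite{IM} to build integrable systems,
see also \cite{Markushevich}. Aguilar, Green, and Griffiths \cite{AGG} use
these structures to describe the differential of the Abel-Jacobi map.
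Statement (ii) is related to the work of Nori \cite{Nori} and Voisin
\cite{Voisin94}, where cycles are detected by restriction to very general,
\emph{sufficiently ample} divisors. To obtain the sharp bound, we need the
anticanonical divisor itself. Our differentiation of periods follows
Griffiths \cite{GrRat}.

Formula \eqref{formula} shows $W_{g-1}$ contains a divisor of $J(X)$ whenever
$g>1$ and the index divides $g-1$. Describing such divisors in general would
give an analogue of Riemann's theorem. We also do not know whether the upper
bound holds for 1-cycles on Fano varieties of higher dimension.

\section{Definitions} \label{defs}

\subsection{Abel-Jacobi maps}
We work over $\C$. Homology and cohomology have rational coefficients unless
otherwise indicated. Let $X$ be a nonsingular projective 3-fold, and let
$$J(X)=\big(F^2H^3(X,\C)\big)^\vee/H_3(X,\Z).$$
An algebraic family of effective 1-cycles over a nonsingular connected
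quasi-projective variety $M$ determines a holomorphic map
$$\alpha\colon M\to J(X),$$
well-defined up to translation. The induced map
$$H_1(M)\to H_1(J(X))=H_3(X)$$
sends a loop to the \emph{tube} traced by the cycles over the loop
\cite[Chapter 12]{VoisinBook}. The \emph{rank} of the family is the generic
rank of $d\alpha$.

\begin{lem}\label{tubes}
The differences of points of $\alpha(M)$ generate the subtorus of $J(X)$
whose first homology is spanned by the tubes. In particular, $\alpha$ is
constant if all tubes vanish in $H_3(X)$.
\end{lem}

\begin{proof}
Since Chow varieties are projective, the family extends over a nonsingular
projective compactification $\overline M$. The map
$H_1(M)\to H_1(\overline M)$ is surjective, and $\alpha$ factors through the
Albanese variety of $\overline M$.
\end{proof}

\subsection{Effective cycles}
For $\beta\in H_2(X,\Z)$, the effective 1-cycles of class $\beta$ are
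parameterized by a projective Chow variety. Let
$$W_\beta\subset J(X)$$
be the Abel-Jacobi image. It is a closed analytic subset, defined up to
translation. The dimension of $W_\beta$ is the maximal rank of a family of
class $\beta$.

By a \emph{family of curves} over $M$ we mean a pair of morphisms
$$\pi\colon\cC\to M,\qquad f\colon\cC\to X,$$
where $\pi$ is smooth and projective with connected fibers of dimension 1,
and $f$ is nonconstant on the fibers. The associated cycles are the
push-forwards of the fibers.

\begin{lem}\label{reduce}
Let $L$ be an ample line bundle. Suppose that, for all $\beta$, every family
of curves of class $\beta$ has rank at most $\int_\beta c_1(L)$. Then, for
all $\beta$,
$$\dim W_\beta\le\int_\beta c_1(L).$$
\end{lem}

\begin{proof}
Take a family of effective cycles of class $\beta$. After a generically
finite base change and shrinking, we can write the cycles as $\sum_j a_jC_j$,
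where $a_j\ge1$ and the normalizations of the $C_j$ form families of curves.
Up to translation, $\alpha=\sum_j a_j\alpha_j$. The rank is therefore at most
$\sum_j L\cdot C_j\le\int_\beta c_1(L)$.
\end{proof}

\subsection{Fano 3-folds}
A Fano 3-fold is always assumed nonsingular. Unless a different polarization
is specified, the \emph{degree} of $\beta$ is $\int_\beta c_1(X)$. The
\emph{index} is the largest integer dividing $K_X$ in the Picard group. We
write
$$g=h^{1,2}(X)=\dim J(X).$$
Only finitely many effective classes have degree $n$. We define $W_n$ to be
the disjoint union of the corresponding $W_\beta$.

\section{Boundary values and Abel's theorem} \label{abel}

\subsection{Separating divisors}
Let $X$ be a nonsingular projective 3-fold, let $D\subset X$ be a nonsingular
ample divisor, and let
$$U=X\setminus D.$$
A section $\Omega\in H^0(X,K_X(D))$ is a holomorphic 3-form on $U$ with a
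logarithmic pole along $D$.

\begin{defn}
The divisor $D$ is \emph{separating} if every $\gamma\in H_3(U)$ satisfying
\begin{equation}\label{null}
\int_\gamma\Omega=0\quad\text{for all }\ \Omega\in H^0(X,K_X(D))
\end{equation}
maps to zero in $H_3(X)$.
\end{defn}

Since $\gamma$ is required to be \emph{rational}, the condition may hold even
when $H^0(X,K_X(D))$ has dimension 1.

\subsection{Fixed boundary}
The following result plays the role of Abel's theorem. The curves are not
assumed transverse to $D$.

\begin{prop}\label{fixed}
Let $D$ be separating, and let $(\cC,f)$ be a family of curves over a
nonsingular connected curve $B$. If $f(\cC)\cap D$ is finite, then
$\alpha\colon B\to J(X)$ is constant.
\end{prop}

\begin{proof}
Let $P=f(\cC)\cap D$. Choose disjoint coordinate polydiscs centered at the
points of $P$, with coordinates $x,y,z$ in which $D=\{z=0\}$. Let $\Delta$ be
their union, and let $\Delta'\subset\Delta$ be a union of strictly smaller
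concentric polydiscs. The image of $f$ lies in
$$U^+=U\cup\Delta'.$$
By the Thom isomorphism,
$$H_j(U^+,U)=H_{j-2}(D\cap\Delta')=0,\qquad j=3,4.$$
Hence, $H_3(U)\cong H_3(U^+)$.

Let $\Omega\in H^0(X,K_X(D))$. On each polydisc, write
$$\Omega=h\,dx\wedge dy\wedge\frac{dz}z=d\eta,\qquad
\eta=k\,dy\wedge\frac{dz}z\,,\qquad k=\int_0^xh\,dx.$$
Let $\chi$ be a smooth function with compact support in $\Delta$ and equal to
1 on $\Delta'$. The closed form
$$\Omega^+=\Omega-d(\chi\eta)$$
on $U$ is cohomologous to $\Omega$ and vanishes on $\Delta'\setminus D$. So
$\Omega^+$ extends smoothly to $U^+$.

The form $f^*(dz/z)$ has simple poles along $f^{-1}(D)=f^{-1}(P)$. The
function $f^*k$ vanishes there, since $k$ vanishes at $P$. Thus, $f^*\eta$ is
holomorphic on $f^{-1}(\Delta)$, and $f^*(\chi\eta)$ is a smooth 2-form on
all of $\cC$. Since $\cC$ is a surface, $f^*\Omega=0$. We conclude
$$f^*\Omega^+=-d\,f^*(\chi\eta)$$
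is exact on $\cC$.

The tube over a loop in $B$ is the image of a 3-cycle in $\cC$. Its class in
$H_3(U^+)\cong H_3(U)$ therefore satisfies \eqref{null}. Since $D$ is
separating, the tube vanishes in $H_3(X)$. Now apply Lemma \ref{tubes}.
\end{proof}

\subsection{Moving boundary}
Let $(\cC,f)$ be a family of curves of class $\beta$ over $M$ whose general
member is not contained in $D$. After a generically finite base change and
shrinking, neither of which alters the rank, we have
$$f^*D=\sum_{i=1}^k m_i\,\sigma_i(M),\qquad m_i\ge1,$$
for disjoint sections $\sigma_i$ of $\pi$. Note $k\le D\cdot\beta$. Let
$$p=(p_1,\ldots,p_k)\colon M\to D^k,\qquad p_i=f\circ\sigma_i,$$
be the boundary map.

\begin{lem}\label{isotropic}
If $\omega\in H^0(D,K_D)$ is the residue of $\Omega\in H^0(X,K_X(D))$, then
$$\sum_{i=1}^k m_i\,p_i^*\omega=0.$$
\end{lem}

\begin{proof}
A local equation for $D$ pulls back to a unit times the $m_i^{th}$ power of a
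local equation for $\sigma_i(M)$. So $f^*\Omega$ has a logarithmic pole along
$\sigma_i(M)$ with residue $m_i\,p_i^*\omega$.

Let $u,v$ be tangent vectors at a point of $M$. Contract $f^*\Omega$ with
local lifts of $u$ and $v$, and restrict to the fiber of $\pi$. Since the
fiber has dimension 1, the result is independent of the lifts. We obtain a
meromorphic 1-form on the fiber with simple poles at the $\sigma_i$ and
residues $m_i\,(p_i^*\omega)(u,v)$. The residues sum to zero.
\end{proof}

\begin{prop}\label{rank}
Suppose $D$ is separating and $K_X(D)$ is globally generated. A family of
curves of class $\beta$ whose general member is not contained in $D$ has rank
at most $D\cdot\beta$.
\end{prop}

\begin{proof}
Shrink $M$ so that $dp$ has constant rank, and let $t\in M$. By global
generation, there is a form $\Omega$ whose residue $\omega$ is nonzero at all
the points $p_i(t)$. The sum of the forms $m_i\omega$ on the factors is a
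symplectic form on the tangent space to $D^k$ at $p(t)$. By Lemma
\ref{isotropic}, the image of $dp$ is isotropic. Hence,
$$\operatorname{rank}dp\le k\le D\cdot\beta.$$

The fibers of $p$ are nonsingular algebraic subvarieties of $M$ with tangent
spaces $\ker dp$. Proposition \ref{fixed} applies to every nonsingular
connected curve in a fiber. So $\ker dp\subset\ker d\alpha$.
\end{proof}

\section{Periods and the upper bound} \label{periods}

\subsection{Variation of the divisor}
Let $L$ be an ample line bundle on $X$ for which the general member of $|L|$
is nonsingular. Let $S\subset H^0(X,L)$ be the open set of sections $q$ with
nonsingular divisor $D_q$, and let $U_q=X\setminus D_q$. Let
$$R_q\subset\O(U_q)$$
be the algebra generated by the ratios $s/q$ for $s\in H^0(X,L)$. Finally,
let
$$\Lambda_q\subset H^3(U_q,\C)$$
be spanned by the classes of the forms $r\Omega$, where $r\in R_q$ and
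$\Omega\in H^0(X,K_X(D_q))$.

\begin{lem}\label{vary}
There is a subset $S^*\subset S$, dense in the classical topology, with the
following property. If $q\in S^*$ and $\gamma\in H_3(U_q)$ satisfies
\eqref{null}, then $\gamma$ annihilates $\Lambda_q$.
\end{lem}

\begin{proof}
Over a small ball $N\subset S$, the pairs $(X,D_q)$ form a topologically
trivial family. We identify the groups $H_3(U_q)$ with a fixed countable
group. For $\gamma$ in this group and $\sigma\in H^0(X,K_X\otimes L)$, the
period
$$\Pi_{\gamma,\sigma}(q)=\int_\gamma\frac\sigma q$$
is holomorphic on $N$. Let $Z_\gamma\subset N$ be the common zero locus as
$\sigma$ varies. Remove from $N$ all the $Z_\gamma$ which are not equal to
$N$. The remaining set is dense by the Baire category theorem.

If $q$ lies in the remaining set and $\gamma$ satisfies \eqref{null}, then
$Z_\gamma=N$. A compact cycle representing $\gamma$ in $U_q$ also represents
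$\gamma$ for nearby sections. Differentiating under the integral in the
directions $s_1,\ldots,s_j$ gives
$$0=(-1)^jj!\int_\gamma\frac{s_1}q\cdots\frac{s_j}q\cdot\frac\sigma q\,.$$
The integrands span $\Lambda_q$.
\end{proof}

We call the divisors $D_q$ for $q\in S^*$ \emph{very general}. By density, we
are free to impose any further nonempty Zariski open condition.

Since $U_q$ is affine, Grothendieck's comparison theorem \cite{Grothendieck}
shows every class in $H^3(U_q,\C)$ is represented by an algebraic 3-form.

\begin{thm}\label{general}
Let $X$ be a nonsingular projective 3-fold. Let $L$ be a very ample line
bundle for which $K_X\otimes L$ is globally generated. Then the very general
member of $|L|$ is separating, and
$$\dim W_\beta\le\int_\beta c_1(L)$$
for all effective $\beta$.
\end{thm}

\begin{proof}
Since $L$ is very ample, $R_q=\O(U_q)$. By global generation, the forms
$\sigma/q$ generate the module of algebraic 3-forms on $U_q$. Hence,
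$\Lambda_q=H^3(U_q,\C)$. By Lemma \ref{vary}, a class satisfying \eqref{null}
is zero when $q\in S^*$.

Given a family of curves, choose a very general $D$ which does not contain
the general member. The bound follows from Proposition \ref{rank} and Lemma
\ref{reduce}.
\end{proof}

We will use the following fact about abelian varieties, see \cite[Section
2]{Debarre}. For irreducible subvarieties $V_1,V_2$ of a \emph{simple} abelian
variety $A$,
\begin{equation}\label{sum}
\dim(V_1+V_2)=\min(\dim V_1+\dim V_2,\ \dim A).
\end{equation}

\begin{cor}\label{twod}
Let $X\subset\PP^N$ be a nonsingular projective 3-fold. The Abel-Jacobi image
of the effective 1-cycles of projective degree $d$ has dimension at most
$2d$. For every $d\geq 1$, equality holds for some $X$.
\end{cor}

\begin{proof}
By \cite[Theorem 0.1]{SV}, $K_X(2)$ is globally generated unless $X$ is a
linear space, a quadric, or a scroll of planes over a curve $\Gamma$. Outside
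of these cases, apply Theorem \ref{general} with $L=\O_X(2)$. In the first two
cases, $J(X)=0$. In the third, intersection with a hyperplane followed by
projection to $\Gamma$ identifies $J(X)$ with $J(\Gamma)$. The general member
of a family gives an effective divisor of degree $d$, so the rank is at most
$d$.

For equality, let $Y$ be a nonsingular surface in a simple abelian variety of
dimension at least $2d$. Embed $X=Y\times\PP^1$ so the curves
$\{y\}\times\PP^1$ are lines. Their Abel-Jacobi map is the Albanese map of
$Y$. By \eqref{sum}, the sums of $d$ such lines form a family of rank $2d$.
\end{proof}

\subsection{Anticanonical divisors}
Now let $X$ be a Fano 3-fold and $L=-K_X$. The general member $D$ of $|-K_X|$
is nonsingular \cite{Shokurov}. The space $H^0(X,K_X(D))$ is spanned by a form
$\Omega$ which vanishes nowhere on $U$.

By results of Iskovskikh \cite{Iskovskikh}, see also \cite[Chapter 2]{IP},
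one of the following holds.
\begin{enumerate}
\item[(a)] $-K_X$ is very ample.
\item[(b)] $|-K_X|$ is base point free and maps $X$ with degree 2 onto a
3-fold $Y$ of minimal degree.
\item[(c)] $X$ is the product of $\PP^1$ and a del Pezzo surface of degree 1.
\item[(d)] $X$ is the blow-up of a nonsingular sextic
$V\subset\PP(1,1,1,2,3)$ along a nonsingular elliptic curve cut out by two
sections of $\O_V(1)$.
\end{enumerate}
Case (a) is covered by Theorem \ref{general}. In case (c), $H_3(X)=0$. We
treat the remaining cases in turn.

\begin{lem}\label{hyper}
In case \emph{(b)}, the very general anticanonical divisor is separating.
\end{lem}

\begin{proof}
A 3-fold of minimal degree is $\PP^3$, a quadric, a possibly singular rational
normal scroll, or the cone over the Veronese surface. So $Y$ is normal and is
paved by affine spaces. Let $\iota$ be the covering involution. Then
$Y=X/\iota$ and
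$$H_3(X)^\iota=H_3(Y)=0.$$

A general curve section of $Y$ is rational, so its connected double cover in
$X$ is ramified. Hence, $\iota$ fixes a divisor pointwise. For general $D$,
the fixed divisor meets $U$, and $\iota$ acts there as a reflection. Since
$\iota$ preserves the line spanned by the nowhere vanishing form $\Omega$, we
must have $\iota^*\Omega=-\Omega$.

The algebra $R_q$ is the ring of functions on the complement of a hyperplane
in $Y$, so $R_q=\O(U)^\iota$. Therefore, $R_q\Omega$ is the space of all
anti-invariant 3-forms, and $\Lambda_q$ is the anti-invariant part of
$H^3(U,\C)$. By Lemma \ref{vary}, a class $\gamma$ satisfying \eqref{null} is
invariant. Its image lies in $H_3(X)^\iota=0$.
\end{proof}

\subsection{Base points}
In case (d), write $V$ as
$$z^2=y^3+f_4(x_0,x_1,x_2)\,y+f_6(x_0,x_1,x_2),$$
with the center of the blow-up given by $x_0=x_1=0$. The sections of $-K_X$
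are the quadratic forms in the $x_i$ which vanish at $[0,0,1]$. They embed the
blow-up $\mathbb F_1$ of $\PP^2$ at this point. The base locus of $|-K_X|$ is
the rational curve $\mathsf b\subset X$ lying over the point $x_0=x_1=x_2=0$
of $V$.

The variety $X\setminus\mathsf b$ is a family of affine Weierstrass cubics
over $\mathbb F_1$. Let $Y\subset\mathbb F_1$ be the complement of the
hyperplane section defined by $q$. We obtain a morphism
$$\phi\colon U\to Y,\qquad R_q=\phi^*\O(Y).$$
Adding the section at infinity gives a projective morphism
$\bar\phi\colon\overline U\to Y$ with nonsingular total space and irreducible
fibers.

\begin{lem}\label{base}
In case \emph{(d)}, $H^3(U,\C)=\Lambda_q+\overline{\Lambda_q}$. The very
general anticanonical divisor is separating.
\end{lem}

\begin{proof}
The sheaves $R^0\bar\phi_*\Q$ and $R^2\bar\phi_*\Q$ are constant of rank 1. By
the decomposition theorem \cite{BBD},
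$$R\bar\phi_*\Q[3]\cong\Q[3]\oplus\cP\oplus\Q[1],\qquad
\cP=R^1\bar\phi_*\Q\,[2],$$
where $\cP$ is a self-dual sum of shifted intersection complexes. Let
$IC_Z[j]$ be a summand with support $Z$. Both this summand and its dual are
concentrated in degree $-2$, so
$$\dim Z+j=2=\dim Z-j.$$
Thus, $j=0$ and $Z=Y$. We conclude $\cP$ is the intermediate extension of the
local system formed by $H^1$ of the nonsingular fibers.

By the Gysin triangle, removing the section at infinity removes the summand
$\Q[1]$. So $\cP$ is the degree 0 perverse cohomology of $R\phi_*\Q[3]$. Since
$Y$ is an affine surface, $H^3(Y)=0$ and
$$H^3(U)=\mathbb H^0(Y,\cP).$$

Under the Riemann-Hilbert correspondence \cite{HTT}, $\cP\otimes\C$
corresponds to the regular holonomic right $\cD_Y$-module
$$\mathcal M=\phi_*\big(K_U\otimes_{\cD_U}\cD_{U\to Y}\big).$$
As $Y$ is affine, the functor $\mathbb H^0(Y,\ \cdot\ )$ corresponds to the
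tensor product of global sections with $\O(Y)$ over $\cD(Y)$. Let
$\mathcal M_0\subset\mathcal M$ be the submodule generated by
$\Omega\otimes1$, and let $\cP_0\subset\cP\otimes\C$ be the corresponding
perverse sheaf. The image of
$$\mathbb H^0(Y,\cP_0)\to H^3(U,\C)$$
is spanned by the classes $[\phi^*r\cdot\Omega]$ for $r\in\O(Y)$, so equals
$\Lambda_q$.

On each nonsingular fiber, $\Omega$ induces a nonzero holomorphic 1-form. The
local system underlying $\cP_0$ therefore contains $H^{1,0}$ of the fiber.
Hence,
$$\cP_0\oplus\overline{\cP_0}\to\cP\otimes\C$$
is surjective over a dense open set. An intermediate extension has no nonzero
quotient with smaller support, so the map is surjective. By Artin vanishing,
$\mathbb H^0(Y,\ \cdot\ )$ is right exact on perverse sheaves. The first claim
follows.

A rational class which annihilates $\Lambda_q$ also annihilates
$\overline{\Lambda_q}$. The second claim is then obtained from Lemma
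\ref{vary}.
\end{proof}

\begin{thm}\label{upper}
For every Fano 3-fold $X$ and every effective class $\beta$,
$$\dim W_\beta\le\int_\beta c_1(X).$$
\end{thm}

\begin{proof}
In case (c), $J(X)=0$ and there is nothing to prove. In the other cases, the
very general $D\in|-K_X|$ is separating, and $K_X(D)$ is trivial. A family of
curves lying in the base locus $\mathsf b$ has constant cycle, so has rank 0.
For any other family, we may choose $D$ not containing the general member.
Apply Proposition \ref{rank} and Lemma \ref{reduce}.
\end{proof}

\subsection{Virtual dimension}
The right side of Theorem \ref{upper} is the virtual dimension of the spaces
of curves on $X$. Together with \cite{BS}, the Theorem shows all excess
dimension is absorbed by rational equivalence.

\begin{cor}
Consider an irreducible $m$-dimensional family of effective 1-cycles of degree
$n$ on a Fano 3-fold. Every member lies in a subfamily of dimension at least
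$m-n$ whose cycles are all rationally equivalent.
\end{cor}

\begin{proof}
After resolving the base, the family is a morphism to $W_n$. Every component
of every fiber has dimension at least $m-n$.
\end{proof}

The moduli spaces of stable pairs of class $\beta$ carry virtual classes of
dimension $n=\int_\beta c_1(X)$ \cite{PT}. By Theorem \ref{upper}, the Chow
group $A_n(W_\beta)$ is freely generated by the $n$-dimensional components of
$W_\beta$. The push-forward of such a virtual class to $J(X)$ is therefore an
actual cycle, defined up to translation, and not only a rational equivalence
class.

\section{Inversion} \label{inversion}

\subsection{Sums of curves}
Let $X$ be a Fano 3-fold. For positive integers $k$ and $r$, let
$$w_{k,r}(X)=\max\ \dim(V_1+\ldots+V_k),$$
where each $V_i$ ranges over the Abel-Jacobi images of the irreducible
components of the Chow variety in degree $r$. By adding cycles,
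\begin{equation}\label{lower}
\dim W_{kr}\ge w_{k,r}(X).
\end{equation}
We say $X$ is \emph{spanned} if $H_3(X)$ is spanned by the tubes of families
of effective cycles of degree 1.

\begin{lem}\label{spanned}
Suppose $g>0$. If $X$ is spanned, then $w_{k,1}(X)\ge\min(k,g)$ for all $k$.
Conversely, if $w_{g,1}(X)=g$, then $X$ is spanned.
\end{lem}

\begin{proof}
By Lemma \ref{tubes}, $X$ is spanned exactly when the sets $V_i-V_i$ in degree
1 generate $J(X)$. The converse statement follows.

Suppose $X$ is spanned, and let $V\subsetneq J(X)$ be irreducible and closed.
If $\dim(V+V_i)=\dim V$, then $V$ is stable under translation by $V_i-V_i$.
Since $V\ne J(X)$, this cannot hold for all $i$. So each additional summand
can be chosen to increase the dimension until $J(X)$ is reached.
\end{proof}

\begin{lem}\label{special}
Let $\mathcal X\to T$ be a smooth projective family of Fano 3-folds over an
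irreducible base. If $w_{k,r}(X_t)\ge m$ for $t$ outside a countable union of
proper closed subvarieties, then $w_{k,r}(X_t)\ge m$ for all $t$.
\end{lem}

\begin{proof}
We may assume $T$ is a nonsingular curve. The $k$-fold fiber product of the
relative Chow variety in degree $r$ is projective over $T$. After a finite
base change, we may assume each component dominating $T$ has irreducible
general fiber and a section. For one of these components, the fibers have
Abel-Jacobi image of dimension at least $m$ for uncountably many $t$. Let $M$
be a resolution of this component.

Subtracting the cycle given by the section, we obtain a normal function. This
is a proper holomorphic map over $T$ from $M$ to the family of intermediate
Jacobians. The image is irreducible of dimension at least $m+1$ and surjects
onto $T$. All of its fibers therefore have dimension at least $m$.
\end{proof}

\subsection{Picard rank 1 and index 1}
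For complete intersections, the following result is due to Tyurin
\cite{Tyurin} and Bloch and Murre \cite{BM}. We use the standard cylinder
argument, compare \cite{Shimada}, to treat all the families together.

\begin{prop}\label{indexone}
A Fano 3-fold of Picard rank 1 and index 1 is spanned.
\end{prop}

\begin{proof}
We may assume $g>0$. By the classification \cite{IP,Mukai}, $X$ lies in an
irreducible family whose general member is a general hyperplane section of a
nonsingular 4-fold $(Y,H)$ of one of the following types:
\begin{enumerate}
\item[(i)] a double cover of $\PP^4$ branched along a sextic,
\item[(ii)] a complete intersection of type $(4)$, $(2,3)$, or $(2,2,2)$,
\item[(iii)] a section of $Gr(2,5)$ by a hyperplane and a quadric,
\item[(iv)] a linear section of $OG(5,10)$, $Gr(2,6)$, $LG(3,6)$, or the
adjoint variety of $G_2$.
\end{enumerate}
By Lemmas \ref{spanned} and \ref{special}, we may assume $X\in|H|$ is general.

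In each case, $H$ is base point free, and $H^3(Y)=0$ by the Lefschetz theorem.
Moreover, $Y$ is covered by lines, meaning rational curves of $H$-degree 1:
the directions of lines through a general point are cut out in a projective
variety by as many equations as its dimension. Choose a covering family of
lines over a nonsingular projective 3-fold $F$. We obtain a $\PP^1$-bundle
$\pi\colon P\to F$ and a generically finite surjection $e\colon P\to Y$.

The lines contained in $X$ are parameterized by the zero locus $\Sigma$ of a
general section of the globally generated rank 2 bundle $\pi_*e^*\O(H)$. So
$\Sigma$ is a nonsingular curve, and $X'=e^{-1}(X)$ is the blow-up of $F$
along $\Sigma$, with exceptional divisor $E=\pi^{-1}(\Sigma)$. The kernel of
$H^3(X')\to H^3(E)$ is $\pi^*H^3(F)$.

Suppose $a\in H^3(X)$ vanishes on the tubes over $\Sigma$. Then $e^*a$
restricts to zero on $E$, so $e^*a=\pi^*a'|_{X'}$ for some $a'\in H^3(F)$.
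Pushing forward,
$$\deg(e)\,a=(e_*\pi^*a')|_X=0,$$
since $H^3(Y)=0$. Hence, the tubes span $H_3(X)$.
\end{proof}

\subsection{Higher Picard rank}
Let $Y$ be a Fano 3-fold of Picard rank 1 and index 2, with $-K_Y=2H$. Such a
3-fold is covered by lines, which again are rational curves of $H$-degree 1
\cite[Chapter 3]{IP}.

\begin{lem}\label{meet}
For every irreducible curve $\Gamma\subset Y$, the tubes of families of lines
meeting $\Gamma$ span $H_3(Y)$.
\end{lem}

\begin{proof}
Choose a covering family of lines $\pi\colon P\to F$ over a nonsingular
projective surface, with evaluation map $e\colon P\to Y$. Let
$$h=e^*H,\qquad N=\pi_*(h^2).$$
A nonzero holomorphic 1-form on $J(Y)$ is a class $a\in H^{2,1}(Y)$. Its
pull-back to $F$ is $\psi=\pi_*e^*a$. Write $e^*a=\pi^*a'+h\,\pi^*\psi$. Since
$H^5(Y)=0$,
$$0=\pi_*(h\,e^*a)=a'+N\psi.$$
Therefore, $e^*a=(h-\pi^*N)\,\pi^*\psi$, and
$$\deg(e)\int_Ya\,\bar a=-\int_FN\,\psi\,\bar\psi.$$
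The left side is nonzero by the Hodge-Riemann relations.

The class of $\Gamma$ is a positive multiple of $H^2$. So $N$ is a multiple of
$\pi_*e^*[\Gamma]$, which is a linear combination of classes of curves in
$\pi(e^{-1}(\Gamma))$. The form $\psi$ must be nonzero on one of these curves.
Thus, no nonzero holomorphic 1-form on $J(Y)$ vanishes on all the families of
lines meeting $\Gamma$. We conclude by Lemma \ref{tubes}.
\end{proof}

\begin{prop}\label{higher}
A Fano 3-fold $X$ of Picard rank at least 2 is spanned.
\end{prop}

\begin{proof}
By Mori and Mukai \cite{MM}, $X$ is either a conic bundle over $\PP^2$ or
$\PP^1\times\PP^1$, or the blow-up of a Fano 3-fold along a nonsingular
irreducible curve.

The conic bundle case is classical \cite{Beauville}. We recall an argument.
Let $S^\circ$ be the complement of the discriminant in the base, and let
$X^\circ$ be its inverse image. Then
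$$H^3(X^\circ)=H^3(S^\circ)\oplus H^1(S^\circ)(-1).$$
Since the base has no odd cohomology, all the weights on the right exceed 3.
So $H^3(X)\to H^3(X^\circ)$ is zero. By \cite[Corollaire 8.2.8]{Deligne},
$H_3(X)$ is spanned by the images of $H_3$ of resolutions of the components of
$X\setminus X^\circ$. These surfaces are birationally ruled by components of
singular conics, which have degree 1. The third homology of a birationally
ruled surface is spanned by tubes.

Now let $b\colon X\to Y$ be the blow-up of a Fano 3-fold along $\Gamma$. The
kernel of $b_*\colon H_3(X)\to H_3(Y)$ is spanned by tubes of exceptional
fibers, which have degree 1. We must show the tubes of degree 1 families on
$X$ also surject onto $H_3(Y)$. We may assume $H_3(Y)\ne0$, so $Y$ has index
at most 2.

The proper transform of an irreducible curve $C\ne\Gamma$ has positive degree.
This degree equals the degree of $C$ if $C$ misses $\Gamma$, and is strictly
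smaller otherwise.

If $Y$ has Picard rank 1 and index 2, the lines other than $\Gamma$ which meet
$\Gamma$ therefore have proper transforms of degree 1. We conclude by Lemma
\ref{meet}. In all other cases, $Y$ is spanned, by Proposition \ref{indexone}
or by induction on the Picard rank. The curves of degree 1 on $Y$ other than
$\Gamma$ must miss $\Gamma$, so they lift to curves of degree 1 on $X$.
\end{proof}

\subsection{Picard rank 1 and index 2}
Here, a line has degree 2. We need each line to contribute two dimensions.

\begin{prop}\label{indextwo}
If $X$ is a Fano 3-fold of Picard rank 1 and index 2, then
$w_{k,2}(X)\ge\min(2k,g)$ for all $k$.
\end{prop}

\begin{proof}
There are five families \cite{IP}. The quintic del Pezzo 3-fold has $g=0$. For
an intersection of two quadrics, the surface of lines is isomorphic to $J(X)$
by the Abel-Jacobi map \cite{Reid}. The remaining families are the
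hypersurfaces
\begin{equation}\label{three}
f_3(x)=0,\qquad z^2=f_4(x),\qquad z^2=y^3+f_2(x)y^2+f_4(x)y+f_6(x)
\end{equation}
of degree $d=3,4,6$ in $\PP^4$, $\PP(1,1,1,1,2)$, and $\PP(1,1,1,2,3)$
respectively. By Lemma \ref{special}, we may assume $X$ is very general. By
\eqref{sum}, we need only show the lines form a family of rank 2 and $J(X)$
is simple.

For the rank, we follow Welters \cite{Welters}. Let $\ell$ be a general member
of a covering family of lines. Then $N_{\ell/X}$ is trivial, and the space of
lines is nonsingular of dimension 2 at $\ell$. The transpose of $d\alpha$ is
the natural map
$$H^1(\Omega_X^2)=H^1(T_X\otimes K_X)\to H^1(N_{\ell/X}\otimes K_X)
=H^0(N_{\ell/X})^\vee.$$
Let $\PP$ be the nonsingular locus of the ambient space. The normal sequences
of $X\subset\PP$ and $\ell\subset X\subset\PP$, twisted by $K_X=\O(-2)$, give
a commutative square
\begin{equation}\label{square}
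\begin{CD}
H^0(\O_X(d)\otimes K_X) @>>> H^1(T_X\otimes K_X)\\
@VVV @VVV\\
H^0(\O_\ell(d)\otimes K_X) @>>> H^1(N_{\ell/X}\otimes K_X).
\end{CD}
\end{equation}
The left map is surjective, since the coordinates $x$ of weight 1 embed
$\ell$ as a line. By the Euler sequence, $N_{\ell/\PP}$ is a quotient of a sum
of line bundles of positive degree. So $H^1(N_{\ell/\PP}(-2))=0$, and the
bottom map is surjective. Hence, the right map is surjective and $d\alpha$ is
injective.

For simplicity of $J(X)$, we use the usual monodromy argument. The equations
\eqref{three} of each type form an affine space $\mathbb A$. The discriminant
in $\mathbb A$ is obtained from the dual variety of $\PP^4$, $\PP^3$, or
$\PP(1,1,1,2)$ embedded by $\O(d)$. It is an irreducible hypersurface whose
general point gives a 3-fold with a single node. The monodromy group on
$H^3(X)$ is therefore generated by Picard-Lefschetz transformations
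$T_\delta$ whose vanishing cycles $\delta$ are conjugate up to sign.

The total space $\mathcal X$ of the family over $\mathbb A$ is nonsingular.
Away from the locus $x=0$, which is empty or of codimension 3, it is an
iterated affine bundle over a projective space. So $H^3(\mathcal X)=0$. By the
global invariant cycle theorem \cite{Deligne}, $H^3(X)$ has no monodromy
invariants. Equivalently, the vanishing cycles span.

Since $X$ is very general, a nonzero abelian subvariety of $J(X)$ gives a
nonzero subspace $V\subset H^3(X)$ preserved by a finite index subgroup of the
monodromy. The formula
$$T_\delta^j(v)=v\pm j\langle v,\delta\rangle\delta$$
shows $V$ is preserved by every $T_\delta$ and contains some $\delta$. Then
$V$ contains all the vanishing cycles, and $V=H^3(X)$.
\end{proof}

\subsection{The inversion theorem}
We can now put the two bounds together.

\begin{thm}\label{main}
Let $X$ be a Fano 3-fold with $g=h^{1,2}(X)>0$. For every positive multiple
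$n$ of the index of $X$,
$$\dim W_n=\min(n,g).$$
In particular, there is a family of effective 1-cycles of degree $n$ with
surjective Abel-Jacobi map if and only if $n\ge g$.
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{upper}. Since $g>0$, the index is 1 or 2. If
$X$ has Picard rank 1 and index 2, the lower bound follows from \eqref{lower}
and Proposition \ref{indextwo}. Otherwise, $X$ is spanned by Propositions
\ref{indexone} and \ref{higher}, and we apply \eqref{lower} and Lemma
\ref{spanned}.
\end{proof}

\section{Examples} \label{examples}

\subsection{Quartic 3-folds}
Let $X\subset\PP^4$ be a nonsingular quartic, so $g=30$. Hypersurfaces of
degree $k$ cut out on a fixed hyperplane section a family of curves of degree
$4k$ and dimension $2k^2+1$. The Chow variety thus has dimension greater than
$g$ already in degree 16. Nevertheless, by Theorem \ref{main}, no family of
degree less than 30 dominates $J(X)$. Similarly, no family of degree less than
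29 can parameterize a theta divisor.

\subsection{Cones of lines}
Suppose the quartic $X$ has a hyperplane section which is a cone, as does the
Fermat quartic. The rulings $\ell$ move while passing through the vertex, so
$$N_{\ell/X}\cong\O(1)\oplus\O(-2).$$
Since $H^1(N_{\ell/\PP^4}(-1))=0$, the square \eqref{square} with $d=4$ and
$K_X=\O(-1)$ shows the infinitesimal Abel-Jacobi map is injective on the
2-dimensional space $H^0(N_{\ell/X})$. But $\ell$ has degree 1. The
infinitesimal form of Theorem \ref{upper} is therefore false.

The example also shows Proposition \ref{fixed} requires a condition on $D$. If
$D$ is a general hyperplane section through the vertex, all but finitely many
of the rulings meet $D$ only at the vertex. Yet their Abel-Jacobi map is not
constant.

\subsection{Weak Fano 3-folds}
Consider the double cover of $\PP^3$ branched along two nonsingular cubic
surfaces which meet transversely in a curve $\Gamma$ of genus 10. Blowing up
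the singular curve gives a crepant resolution $X$ with $-K_X$ nef and big. The
exceptional divisor $E$ is ruled over $\Gamma$ by curves of anticanonical
degree 0, each having intersection number $-2$ with $E$.

The tube map of the rulings, followed by intersection with $E$ and projection
to $\Gamma$, is multiplication by $-2$ on $H_1(\Gamma)$. So the rulings form a
family of rank 1 and degree 0. In Theorem \ref{upper}, the ampleness of $-K_X$
cannot be weakened to nef and big.

\end{document}
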